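\documentclass[11pt,oneside,english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{remark}{section}

\newcommand \N {\mathbb{N}}
\newcommand \R {\mathbb{R}}
\newcommand \cA {\mathcal A}
\newcommand \cB {\mathcal B}
\newcommand \cE {\mathcal E}
\newcommand \cL {\mathcal L}
\newcommand \cM {\mathcal M}
\newcommand \cN {\mathcal N}
\newcommand \cP {\mathcal P}
\newcommand \cQ {\mathcal Q}
\newcommand \cS {\mathcal S}
\newcommand \ee {\mathrm{e}}
\newcommand \dd {\mathrm{d}}
\newcommand \Var {\mathrm{Var}}
\newcommand \Cov {\mathrm{Cov}}
\newcommand{\si}{\sigma}
\newcommand{\one}{\mathds{1}}
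\newcommand{\cAl}{|A_{\ell,n}|}
\newcommand{\oln}{\omega_{\ell,n}}
\newcommand{\mn}{\mathbf{m}_n}
\newcommand{\tn}{\mathbf{t}_n}

\begin{document}

\title[Crossover times with coupling disorder]{A short proof of the Eyring-Kramers formula\\
for Glauber dynamics with coupling disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place an Ising spin on each of $n$ vertices, couple the spins $i$ and $j$ with strength $n^{-1}J(i)J(j)$, where the $J(i)$ are i.i.d.\ and take finitely many non-negative values, and run the Metropolis dynamics in a magnetic field. Bovier, den Hollander and Marello computed, up to a factor $1+o_n(1)$, the mean time needed to pass from a local minimum of the free energy to a deeper one. We give a short and self-contained proof of their formula. The Gibbs measure is a one-parameter mixture of product measures. This yields a Poincar\'e inequality that supplies all the global estimates, and it reduces the computation at the saddle point to the central limit theorem for independent spins. Neither test flows nor general theorems on metastability are needed. The exponential law of the crossover time follows in a few more lines.
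\end{abstract}

\keywords{Curie-Weiss, Glauber dynamics, disorder, metastability, Eyring-Kramers formula.}
\subjclass[2020]{60K35; 60K37; 82C44}

\maketitle


\section{Introduction and main results}
\label{sec:intro}

\subsection{Background}

A mean-field spin system that starts at a local minimum of its free energy needs a time exponential in the volume to reach a deeper minimum. The \emph{Eyring-Kramers formula} gives the mean of this time, prefactor included. The usual route to such a formula is the potential theory of Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK1,BEGK3}, which is presented in the monograph by Bovier and den Hollander~\cite{BdH15}. Bianchi, Bovier and Ioffe~\cite{BBI09} took this route for the Curie-Weiss model in a random field, and Bovier, den Hollander and Marello~\cite{BdHM22} for random couplings of product form. The latter model is the annealed version of the Ising model on a Chung-Lu random graph, with which it was compared in~\cite{BdHMPS}.

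The purpose of this paper is to give a simpler proof of the main result of~\cite{BdHM22}. The original proof passes to a random walk on a multi-dimensional grid, and replaces this walk near the saddle point by a walk in a quadratic potential. It bounds a capacity from above with a test function and from below with a defective flow, and it then appeals to \cite[Chapters 8--10]{BdH15}. We work with the spins themselves and use textbook facts about independent random variables instead.

\subsection{The model}

Let $a_1,\dots,a_k\geq 0$ be distinct and not all zero. Let $J(i)$, $i\in[n]=\{1,\dots,n\}$, be i.i.d.\ under $\cP$, with $\cP(J(i)=a_\ell)=\omega_\ell>0$ and $\sum_{\ell\in[k]}\omega_\ell=1$. Fix $\beta>0$ and $h\geq 0$. For $\si\in\cS_n=\{-1,+1\}^{[n]}$ put
\begin{equation}
K_n(\si)=\frac1n\sum_{i\in[n]}J(i)\si(i),\qquad
H_n(\si)=-\frac n2K_n(\si)^2-h\sum_{i\in[n]}\si(i).
\end{equation}
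Up to an additive constant, $H_n$ is the Hamiltonian with pair couplings $n^{-1}J(i)J(j)$ and magnetic field $h$. Write $\si^i$ for $\si$ with spin $i$ reversed. The \emph{Glauber dynamics} jumps from $\si$ to $\si^i$ at rate
\begin{equation}
c_i(\si)=\ee^{-\beta[H_n(\si^i)-H_n(\si)]_+}.
\end{equation}
Its reversible measure is $\mu_n(\si)=\ee^{-\beta H_n(\si)}$, which we do not normalise. The symbols $\mathbb P_\si$ and $\mathbb E_\si$ refer to the dynamics started at $\si$, and $\tau_D$ is the hitting time of $D\subset\cS_n$.

\subsection{Main results}

\subsubsection{Free energy}

Let $A_{\ell,n}=\{i\in[n]\colon J(i)=a_\ell\}$ and $\oln=\cAl/n$. The averages of $\si$ over these $k$ level sets form a vector in a grid $\Gamma_n\subset[-1,1]^k$, and $\cS_n[M]$ is the set of configurations for which this vector lies in $M$. The \emph{free energy} is
\begin{equation}
F_n(m)=-\frac1{\beta n}\log\mu_n(\cS_n[m]),\qquad m\in\Gamma_n.
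\end{equation}
With $K_n(m)=\sum_\ell a_\ell\oln m_\ell$ and $I(t)=\frac{1-t}2\log\frac{1-t}2+\frac{1+t}2\log\frac{1+t}2$, its smooth version is
\begin{equation}
\bar F_n(m)=-\frac12K_n(m)^2+\sum_{\ell\in[k]}\oln\Big[\frac1\beta I(m_\ell)-hm_\ell\Big],\qquad m\in[-1,1]^k.
\end{equation}
Let $\mathbb A_n=\nabla^2\bar F_n$. As in~\cite{BdHM22}, the minima and saddle points of the free energy are identified with those of $\bar F_n$. When they appear in $F_n(\cdot)$ or $\cS_n[\cdot]$, they are rounded to $\Gamma_n$. Any rounding by $O(n^{-1})$ will do, provided that for $h=0$ the two minima are rounded symmetrically.

\subsubsection{Metastable crossover}

Let $\cM_n$ be the set of local minima, let $\mn\in\cM_n$, and put
\begin{equation}
\cM_n(\mn)=\{m\in\cM_n\setminus\{\mn\}\colon F_n(m)\leq F_n(\mn)\}.
\end{equation}
The height of a continuous path from $\mn$ to $\cM_n(\mn)$ is the maximum of $\bar F_n$ along it, and the paths of least height are called optimal. A \emph{gate} is a minimal set of points at this height that meets every optimal path. Fix an arbitrary $\delta>0$.

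\begin{hypothesis}
\label{hyp}
$\mbox{}$
\begin{enumerate}
\item $\cM_n(\mn)\neq\emptyset$.
\item $|\det\mathbb A_n|\geq\delta$ at $\mn$ and on the gate.
\item The gate consists of one point $\tn=(\mathbf t_{\ell,n})_{\ell\in[k]}$.
\end{enumerate}
\end{hypothesis}

\noindent
These are the first three items of \cite[Hypothesis 1]{BdHM22}. The constant $\delta$ makes explicit that the Hessians remain non-degenerate as $n\to\infty$, which is how the second item is used there (see \cite[Section 3.2 and Appendix D]{BdHM22}). We do not need the fourth item, which requires $k$ numbers attached to $\tn$ to be distinct. The assumption in~\cite{BdHM22} that $(\beta,h)$ lies in the metastable regime will enter only through Hypothesis~\ref{hyp}.

Let $\gamma_n$ be the unique negative solution of
\begin{equation}
\label{eq:gamma}
\frac1n\sum_{\ell\in[k]}\frac{a_\ell^2}{\frac1{n\beta\oln(1-\mathbf t_{\ell,n}^2)}-\frac{\gamma_n}{r_\ell}}=1,
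\qquad
r_\ell=\cAl\,\frac{1-\mathbf t_{\ell,n}}2\,\ee^{-2\beta[-h-a_\ell K_n(\tn)]_+}.
\end{equation}
(In~\cite{BdHM22}, $\mathbb A_n$ and \eqref{eq:gamma} carry corrections of relative order $n^{-1}$, which do not affect the statements.) The following are Theorems 1.1 and 1.2 of~\cite{BdHM22}.

\begin{theorem}[{\bf Average crossover time}]
\label{thm:mean}
$\mbox{}$\\
With $\cP$-probability tending to $1$, uniformly in $\mn\in\cM_n$ satisfying Hypothesis~\ref{hyp} and in $\si\in\cS_n[\mn]$,
\begin{equation}
\label{eq:main}
\mathbb E_\si\big[\tau_{\cS_n[\cM_n(\mn)]}\big]
=[1+o_n(1)]\sqrt{\frac{-\det\mathbb A_n(\tn)}{\det\mathbb A_n(\mn)}}\;
\frac{\pi}{2\beta(-\gamma_n)}\;\ee^{\beta n[F_n(\tn)-F_n(\mn)]}.
\end{equation}
\end{theorem}

\begin{theorem}[{\bf Exponential law}]
\label{thm:exp}
$\mbox{}$\\
In the same setting, for every $t\geq0$,
\begin{equation}
\mathbb P_\si\Big(\tau_{\cS_n[\cM_n(\mn)]}>t\,\mathbb E_\si\big[\tau_{\cS_n[\cM_n(\mn)]}\big]\Big)=[1+o_n(1)]\,\ee^{-t}.
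\end{equation}
\end{theorem}

\subsection{Techniques and outline}

The mean crossover time is the mass of the equilibrium potential divided by its energy, the capacity. We compute both with the help of the Hubbard-Stratonovich transform~\cite{H59}, which writes $\mu_n$ as a mixture of product measures indexed by one real parameter. The mixture gives a Poincar\'e inequality (Lemma~\ref{lem:poincare}). Near the saddle point its constant does not grow with $n$. Therefore a test function that is harmonic in the Gaussian limit is close in energy to the equilibrium potential, and no rate of convergence is required. This gives both bounds on the capacity at once. The same inequality shows that the mass comes from the initial well, however many other wells there are.

Several ingredients are borrowed. The proof of Lemma~\ref{lem:poincare} adapts the argument of Bauerschmidt and Bodineau~\cite{BB19} for high temperature. Such decompositions were used for spectral gaps at low temperature by Becker and Menegaki~\cite{BM20} and by Koehler, Lee and Vuong~\cite{KLV24}. The test function is the error function of Kramers~\cite{K40}, in the direction used in~\cite{BBI09,BdHM22}. The idea of estimating the generator applied to this function appears in Le Peutrec and Michel~\cite{LPM20} and Di Ges\`u~\cite{DG21} for eigenvalues, and in Lee and Seo~\cite{LS22} for capacities of diffusions. Their estimates, like those of Landim, Misturini and Tsunoda~\cite{LMT15} for random walks, rest on an analysis of the landscape in its full dimension. For other ways to localise the mass, see~\cite{BBI09} and Schlichting and Slowik~\cite{SS19}. Our proof of Theorem~\ref{thm:exp} is in the spirit of the resolvent approach of Landim, Marcondes and Seo~\cite{LMS21}. What we add is the observation that the mixture is precise enough to give the prefactor, so that the only landscape to be analysed is the graph of a function on $\R$.

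Section~\ref{sec:prep} introduces the mixture and proves the Poincar\'e inequality. Section~\ref{sec:land} describes the one-dimensional landscape. Section~\ref{sec:saddle} constructs the test function. Section~\ref{sec:capval} computes the capacity and the mass. Section~\ref{sec:proofs} proves Theorems~\ref{thm:mean}--\ref{thm:exp}.


\section{Preparations}
\label{sec:prep}

Section~\ref{sec:Diri} expresses the crossover time through the equilibrium potential. Section~\ref{sec:mix} decomposes $\mu_n$. Section~\ref{sec:poin} proves the Poincar\'e inequality.

Throughout, $n$ is large and $\max_\ell|\oln-\omega_\ell|\leq n^{-1/3}$, which holds with $\cP$-probability tending to $1$. The constants $c,C\in(0,\infty)$ may change from line to line, and depend only on $\beta$, $h$, $\delta$ and the law of $J(1)$.

\subsection{Dirichlet form and equilibrium potential}
\label{sec:Diri}

For $f\colon\cS_n\to\R$ put
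\begin{equation}
Lf(\si)=\sum_{i\in[n]}c_i(\si)[f(\si^i)-f(\si)],\qquad
|\nabla f|^2(\si)=\frac12\sum_{i\in[n]}c_i(\si)[f(\si^i)-f(\si)]^2.
\end{equation}
The Dirichlet form $\cE(f,g)=-\mu_n(fLg)$ is symmetric, and $\cE(f)=\cE(f,f)=\mu_n(|\nabla f|^2)$.

Abbreviate $\cA=\cS_n[\mn]$ and $\cB=\cS_n[\cM_n(\mn)]$. The \emph{equilibrium potential} $u(\si)=\mathbb P_\si(\tau_\cA<\tau_\cB)$ equals $1$ on $\cA$ and $0$ on $\cB$, and satisfies $Lu=0$ elsewhere. Hence $\cE(u,f)=0$ when $f$ vanishes on $\cA\cup\cB$. By linearity, if $f$ takes constant values $f(\cA)$ on $\cA$ and $f(\cB)$ on $\cB$, then
\begin{equation}
\label{eq:flux}
\cE(u,f)=[f(\cA)-f(\cB)]\,\cE(u).
\end{equation}
Permutations within the level sets preserve the dynamics and $\cB$, and act transitively on $\cA$. So $f(\si)=\mathbb E_\si[\tau_\cB]$ takes a constant value $T$ on $\cA$. Since $f=0$ on $\cB$ and $-Lf=1$ off $\cB$, \eqref{eq:flux} gives the classical identity
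\begin{equation}
\label{eq:T}
T=\frac{\mu_n(u)}{\cE(u)}.
\end{equation}

\subsection{Mixture of product measures}
\label{sec:mix}

For $x\in\R$, let $\nu_x$ be the law under which the spins are independent and those in $A_{\ell,n}$ have mean
\begin{equation}
\theta_\ell(x)=\tanh(\beta[a_\ell x+h]).
\end{equation}
Put $\theta=(\theta_\ell)_{\ell\in[k]}$ and
\begin{equation}
G_n(x)=\frac{x^2}2-\frac1\beta\sum_{\ell\in[k]}\oln\log\big(2\cosh(\beta[a_\ell x+h])\big),\qquad W(x)=\ee^{-\beta nG_n(x)}.
\end{equation}
Completing the square, we get
\begin{equation}
\label{eq:key}
W(x)\,\nu_x(\si)=\mu_n(\si)\,\ee^{-\frac{\beta n}2[x-K_n(\si)]^2}.
\end{equation}
Integration over $x$ gives
\begin{equation}
\label{eq:mixture}
\mu_n=\int_\R\nu_x\,\cQ(\dd x),\qquad\cQ(\dd x)=\sqrt{\frac{\beta n}{2\pi}}\,W(x)\,\dd x.
\end{equation}

\subsection{Poincar\'e inequality}
\label{sec:poin}

\begin{lemma}[{\bf Poincar\'e inequality}]
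\label{lem:poincare}
If $f$ vanishes on a non-empty set $D\subset\cS_n$, then, for all $x,y\in\R$,
\begin{equation}
\label{eq:poincare}
W(x)\,\nu_x(f^2)\leq C\,\cE(f)\left[1+\frac{W(x)}{W(y)\,\nu_y(D)}+\sqrt n\,\bigg|\int_y^x\frac{W(x)}{W(z)}\,\dd z\bigg|\right].
\end{equation}
\end{lemma}

\begin{proof}
Put $\hat f(z)=\nu_z(f)$ and $v(z)=\Var_{\nu_z}(f)$. The Efron-Stein inequality \cite[Theorem 3.1]{BLM13} gives $v(z)\leq\frac14\sum_i\nu_z([f(\si^i)-f(\si)]^2)$. The rates are bounded below, and so $v(z)\leq C\nu_z(|\nabla f|^2)$. By \eqref{eq:key} and \eqref{eq:mixture}, respectively,
\begin{equation}
\label{eq:var}
W(z)v(z)\leq C\,\cE(f),\qquad\sqrt n\int_\R W(z)v(z)\,\dd z\leq C\,\cE(f).
\end{equation}
Now write $\nu_x(f^2)\leq v(x)+2\hat f(y)^2+2[\hat f(x)-\hat f(y)]^2$. Since $f=0$ on $D$, we have $\hat f(y)^2\nu_y(D)\leq v(y)$, so the first bound in \eqref{eq:var} takes care of the first two terms. Moreover, $\hat f'(z)=\beta\,\Cov_{\nu_z}(f,\sum_iJ(i)\si(i))$, whence $\hat f'(z)^2\leq Cn\,v(z)$. By Cauchy-Schwarz and the second bound in \eqref{eq:var},
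\[
[\hat f(x)-\hat f(y)]^2\leq\int_\R W(z)\hat f'(z)^2\,\dd z\;\bigg|\int_y^x\frac{\dd z}{W(z)}\bigg|
\leq C\sqrt n\,\cE(f)\,\bigg|\int_y^x\frac{\dd z}{W(z)}\bigg|.\qedhere
\]
\end{proof}


\section{One-dimensional landscape}
\label{sec:land}

Section~\ref{sec:crit} translates Hypothesis~\ref{hyp} into properties of $G_n$. Section~\ref{sec:shape} derives the three facts about the graph of $G_n$ that are used later.

\subsection{Critical points}
\label{sec:crit}

The minimum of $t\mapsto I(t)-bt$ equals $-\log(2\cosh b)$ and is attained at $t=\tanh b$. Hence $\bar F_n(m)+\frac12[x-K_n(m)]^2\geq G_n(x)$, with equality for $m=\theta(x)$. In particular,
\begin{equation}
\label{eq:FG}
G_n(K_n(m))\leq\bar F_n(m),\qquad\bar F_n(\theta(x))\leq G_n(x).
\end{equation}
The critical points of $\bar F_n$ are the solutions of $m=\theta(K_n(m))$, and those of $G_n$ are the solutions of $x=K_n(\theta(x))$. So $\theta$ and $K_n$ are mutually inverse bijections between the two sets. By \eqref{eq:FG}, they preserve critical values and local minima. (There are no minima of $\bar F_n$ on the boundary, where $I$ has infinite slope.)

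Let $y$ be a critical point of $G_n$, so that $|y|\leq\max_\ell a_\ell$. The entries of $\mathbb A_n(m)$ are $\frac{\oln}{\beta(1-m_\ell^2)}\one_{\{\ell=\ell'\}}-a_\ell\oln a_{\ell'}\omega_{\ell',n}$, and therefore
\begin{equation}
\label{eq:det}
\det\mathbb A_n(\theta(y))=G_n''(y)\prod_{\ell\in[k]}\frac{\oln}{\beta(1-\theta_\ell(y)^2)},\qquad
G_n''(y)=1-\beta\sum_{\ell\in[k]}a_\ell^2\oln(1-\theta_\ell(y)^2).
\end{equation}
The de Moivre-Laplace theorem gives
\begin{equation}
\label{eq:cell}
\nu_y(\cS_n[\theta(y)])=[1+o_n(1)]\prod_{\ell\in[k]}\Big[\frac\pi2\,\cAl\,(1-\theta_\ell(y)^2)\Big]^{-1/2}\geq n^{-k}.
\end{equation}
Since $K_n=y+O(n^{-1})$ on $\cS_n[\theta(y)]$, it follows from \eqref{eq:key} that
\begin{equation}
\label{eq:FW}
\ee^{-\beta nF_n(\theta(y))}=[1+o_n(1)]\,W(y)\,\nu_y(\cS_n[\theta(y)]).
\end{equation}
In particular, $F_n(\theta(y))=G_n(y)+O(n^{-1}\log n)$.

Write $\mn=\theta(x_0)$, and call $y$ a \emph{target} when $\theta(y)\in\cM_n(\mn)$. The \emph{barrier} of a target $y$ is the maximum of $G_n$ between $x_0$ and $y$. By \eqref{eq:FG}, the height of any path from $\mn$ to $\theta(y)$ is at least this barrier, with equality for the path $x\mapsto\theta(x)$. Let $y_*$ be a target with the least barrier. The path $x\mapsto\theta(x)$ leading to $\theta(y_*)$ is optimal, so it contains the gate. Thus $\tn=\theta(x_*)$, where $x_*$ maximises $G_n$ between $x_0$ and $y_*$. We assume that
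\begin{equation}
x_0<x_*<y_*.
\end{equation}
For the opposite order, exchange left and right in what follows.

By \eqref{eq:det} and Hypothesis~\ref{hyp}(2), $G_n''(x_0)\geq c$ and $G_n''(x_*)\leq-c$. Since $G_n'''$ is bounded, this implies $G_n(x_*)\geq G_n(x_0)+c$, and there is a constant $\varepsilon>0$ such that
\begin{equation}
\label{eq:UV}
\begin{aligned}
G_n''\geq c\ \text{ and }\ G_n\leq G_n(x_*)-c\quad&\text{on }U=[x_0-\varepsilon,x_0+\varepsilon],\\
G_n''\leq-c\quad&\text{on }V=[x_*-\varepsilon,x_*+\varepsilon].
\end{aligned}
\end{equation}

\subsection{Shape of the landscape}
\label{sec:shape}

Hypothesis~\ref{hyp} allows two critical values to merge as $n\to\infty$, and such ties can affect the crossover (see the end of \cite[Section 2]{LMT15}). The next lemma shows that the disorder breaks them. It is immediate when the limiting critical values are distinct.

\begin{lemma}[{\bf No ties}]
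\label{lem:ties}
Let $h>0$. With $\cP$-probability tending to $1$, the values of $G_n$ at any two critical points at distance at least $\varepsilon$ differ by at least $n^{-2/3}$.
\end{lemma}

\begin{proof}
Write $G_n(x)=\frac1n\sum_i\phi(J(i),x)$ with $\phi(a,x)=\frac{x^2}2-\frac1\beta\log(2\cosh(\beta[ax+h]))$, and let $G$ be its $\cP$-mean. By analyticity, $G$ has finitely many critical points, and near each of them $G'$ is monotone on either side. Since $\|G_n'-G'\|_\infty=O(n^{-1/2})$ in probability, every critical point $x_n$ of $G_n$ is within $o_n(1)$ of a critical point $x$ of $G$. Between the two, $|G'|\leq|G'(x_n)|\leq\|G_n'-G'\|_\infty$. Hence $G_n(x_n)-G_n(x)=o(n^{-1/2})$ in probability.

It therefore suffices to show that $\sqrt n\,|G_n(z+d)-G_n(z-d)|$ is bounded away from $0$ in probability whenever $z\pm d$ are critical points of $G$ with $d>0$. This follows from the central limit theorem, unless $\phi(a,z+d)=\phi(a,z-d)$ for all $a\in\{a_1,\dots,a_k\}$. Suppose the latter. We have $\partial_x\phi(a,z+t)+\partial_x\phi(a,z-t)=2z-\psi_a(t)$, where
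\[
\psi_a(t)=\frac{2a\sinh(2\beta[az+h])}{\cosh(2\beta[az+h])+\cosh(2\beta at)}.
\]
So every $\psi_{a_\ell}$ has average $2z$ over $[0,d]$. This excludes $z=0$, because $h>0$ and some $a_\ell>0$. Hence every $\psi_{a_\ell}/z$ is positive and strictly decreasing on $[0,d]$, and $\psi_{a_\ell}(d)/z<2$. But $G'(z+d)+G'(z-d)=0$ means that $\sum_\ell\omega_\ell\psi_{a_\ell}(d)=2z$, a contradiction.
\end{proof}

\begin{lemma}[{\bf Shape of $G_n$}]
\label{lem:shape}
With $\cP$-probability tending to $1$, the following hold.
\begin{enumerate}
\item $G_n\leq G_n(x_*)-n^{-2/3}$ on $[x_0,y_*]\setminus V$.
\item There is an $x_-\leq x_0-c$ such that $G_n(x_-)\geq G_n(x_*)+n^{-2/3}$ and $[x_--c,x_*+c]$ contains no target.
\item If $x\notin U$ and $G_n(x)<G_n(x_0)+n^{-2/3}$, then there is a target $y$ such that $G_n\leq G_n(x)$ between $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h=0$, then $G_n'$ is odd and strictly convex on $[0,\infty)$. The only critical points are $x_0$, $x_*=0$ and $y_*=-x_0$, and the claims are clear. Let $h>0$.

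(1) On the closure of this set, $G_n$ is maximal at $x_*\pm\varepsilon$ or at a critical point. Use \eqref{eq:UV} in the first case and Lemma~\ref{lem:ties} in the second.

(2) By (1) and the choice of $y_*$, there is no target in $[x_0,x_*]$. If there is none to the left of $x_0$, then let $x_-$ be a large negative constant. Otherwise let $x_-$ maximise $G_n$ between $x_0$ and the nearest target on its left. Then $G_n(x_-)\geq G_n(x_*)$, and Lemma~\ref{lem:ties} provides the gap. Finally, $G_n\leq G_n(x_0)+o_n(1)\leq G_n(x_*)-c$ at $x_0$ and at all targets, so these points stay away from $x_-$ and $x_*$.

(3) Descend from $x$ to a local minimum $y$. By \eqref{eq:UV}, $y\notin U$. Lemma~\ref{lem:ties} gives $G_n(y)\leq G_n(x_0)-n^{-2/3}$, and so $y$ is a target by \eqref{eq:FW}.
\end{proof}

The rest of the proof is deterministic. We fix any sequence of realisations of $J$ and minima $\mn$ for which Hypothesis~\ref{hyp} and the conclusions of Lemma~\ref{lem:shape} hold. It is enough to prove that every subsequence has a further subsequence along which the theorems hold, so we may assume that $x_0$ and $x_*$ converge.


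\section{Approximate harmonic function near the saddle point}
\label{sec:saddle}

Section~\ref{sec:clt} identifies the Gaussian limit of the measure and of the generator. Section~\ref{sec:harm} finds a harmonic function for the limit. Section~\ref{sec:test} turns it into a test function on $\cS_n$.

\subsection{Gaussian limit}
\label{sec:clt}

Put $b_\ell=a_\ell\sqrt{\beta/n}$ and
\begin{equation}
\xi_\ell=b_\ell\sum_{i\in A_{\ell,n}}[\si(i)-\theta_\ell(x_*)],\qquad
X=\sum_{\ell\in[k]}\xi_\ell=\sqrt{\beta n}\,[K_n(\si)-x_*].
\end{equation}
Then \eqref{eq:key} reads
\begin{equation}
\label{eq:tilt}
\mu_n=W(x_*)\,\ee^{X^2/2}\,\nu_{x_*}.
\end{equation}
Define
\begin{equation}
\label{eq:skappa}
s_\ell=\lim_{n\to\infty}\beta a_\ell^2\oln(1-\theta_\ell(x_*)^2),\qquad
\kappa_\ell=\lim_{n\to\infty}\frac2{1+|\theta_\ell(x_*)|},\qquad s=\sum_{\ell\in[k]}s_\ell.
\end{equation}
By \eqref{eq:det}, $s-1=-\lim_nG_n''(x_*)>0$. Under $\nu_{x_*}$ the vector $\xi=(\xi_\ell)_{\ell\in[k]}$ has bounded fourth moments, and by the central limit theorem its law converges to the law $\cN$ of independent centred Gaussians with variances $s_\ell$. We also regard $X=\sum_\ell\xi_\ell$ as a function on $\R^k$, and put $\rho=\ee^{X^2/2}\cN$.

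We turn to the generator. For $i\in A_{\ell,n}$ we have $H_n(\si^i)-H_n(\si)=2\si(i)[a_\ell K_n+h]+O(n^{-1})$. Since $\ee^{-2[b]_+}=(1-\tanh b)/(1+|\tanh b|)$, this gives
\begin{equation}
\label{eq:rates}
c_i(\si)=\frac{1-\si(i)\,\theta_\ell(K_n)}{1+|\theta_\ell(K_n)|}+O(n^{-1}).
\end{equation}
The flip changes $\xi_\ell$ by $\Delta_i=-2b_\ell\si(i)$. For bounded $X$ we have $\theta_\ell(K_n)=\theta_\ell(x_*)+b_\ell(1-\theta_\ell(x_*)^2)X+O(n^{-1})$. Hence, writing $\simeq$ for equality up to $o_n(1)(1+|\xi|)$, uniformly for bounded $X$,
\begin{equation}
\begin{aligned}
\sum_{i\in A_{\ell,n}}c_i\Delta_i&\simeq\frac{2b_\ell}{1+|\theta_\ell(K_n)|}\sum_{i\in A_{\ell,n}}[\theta_\ell(K_n)-\si(i)]\simeq\kappa_\ell(s_\ell X-\xi_\ell),\\
\frac12\sum_{i\in A_{\ell,n}}c_i\Delta_i^2&\simeq\frac{2b_\ell^2}{1+|\theta_\ell(K_n)|}\sum_{i\in A_{\ell,n}}[1-\si(i)\theta_\ell(K_n)]\simeq\kappa_\ell s_\ell.
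\end{aligned}
\end{equation}
Let $g=\Psi(\xi)$, where $\Psi\colon\R^k\to\R$ is fixed and has bounded derivatives up to order three. Since $\sum_i|\Delta_i|^3=O(n^{-1/2})$, Taylor's formula yields
\begin{equation}
\label{eq:gen}
\begin{aligned}
Lg&\simeq\cL\Psi,&\qquad\cL\Psi&=\sum_{\ell\in[k]}\kappa_\ell\big[s_\ell\,\partial_\ell^2\Psi+(s_\ell X-\xi_\ell)\,\partial_\ell\Psi\big],\\
|\nabla g|^2&\simeq\|\nabla\Psi\|^2,&\qquad\|\nabla\Psi\|^2&=\sum_{\ell\in[k]}\kappa_\ell s_\ell\,(\partial_\ell\Psi)^2.
\end{aligned}
\end{equation}

\subsection{Harmonic function of the limit}
\label{sec:harm}

Because $s>1$, there is a unique $\lambda>0$ with
\begin{equation}
\label{eq:lambda}
\sum_{\ell\in[k]}\frac{\kappa_\ell s_\ell}{\kappa_\ell+\lambda}=1.
\end{equation}
Put $Y=\sum_\ell v_\ell\xi_\ell$ with $v_\ell=\alpha/(\kappa_\ell+\lambda)$, where $\alpha>0$ is chosen such that $\|\nabla Y\|^2=\lambda$. Thus
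\begin{equation}
\label{eq:v}
\lambda v_\ell=\alpha-\kappa_\ell v_\ell,\qquad\sum_{\ell\in[k]}\kappa_\ell s_\ell v_\ell=\alpha,\qquad\sum_{\ell\in[k]}\kappa_\ell s_\ell v_\ell^2=\lambda.
\end{equation}
The first two relations give $\cL Y=\lambda Y$. The standard normal distribution function $\Phi$ satisfies $\Phi''(t)=-t\Phi'(t)$, and so
\begin{equation}
\label{eq:harm}
\cL[\Phi(-Y)]=0,\qquad\|\nabla[\Phi(-Y)]\|^2=\frac\lambda{2\pi}\,\ee^{-Y^2}.
\end{equation}

\begin{lemma}[{\bf Gaussian integrals}]
\label{lem:gauss}
$\rho(\ee^{-Y^2})=(s-1)^{-1/2}$, and the measure $(\ee^{-Y^2}+\one_{\{XY<0\}})\,\rho$ has finite moments of all orders.
\end{lemma}

\begin{proof}
Under $\cN$ we have $\Var(X)=s$. Let $p=\Cov(X,Y)>0$ and $q=\Var(Y)$. Summing the first relation in \eqref{eq:v} against $s_\ell$ and against $s_\ell v_\ell$, we get $\lambda p=\alpha(s-1)$ and $\lambda(1+q)=\alpha p$. Hence $p^2=(s-1)(1+q)$, and the covariance matrix of $(X,Y)$ has determinant $d=1+q-s$.

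If $d=0$, then $Y=\sqrt{(s-1)/s}\,X$ almost surely, and both claims are immediate. If $d>0$, then the image of $\rho$ under $(X,Y)$ has density
\[
\frac1{2\pi\sqrt d}\exp\Big[-\frac{(s-1)x^2-2pxy+sy^2}{2d}\Big].
\]
This has Gaussian decay on $\{xy<0\}$. After multiplication by $\ee^{-y^2}$, the exponent is $-\frac12$ times a quadratic form with determinant $d^{-2}[(s-1)(s+2d)-p^2]=(s-1)/d$. So this form is positive definite, and the integral equals $(s-1)^{-1/2}$. The claim on moments follows because the conditional moments of $\xi$ given $(X,Y)$ are polynomials in $(X,Y)$.
\end{proof}

\subsection{Test function}
\label{sec:test}

For $R\in\N$, let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$, with derivatives bounded uniformly in $R$. Define
\begin{equation}
\Psi_R=\chi(X)\,\Phi(-Y)+[1-\chi(X)]\,\one_{\{X<0\}},\qquad g_R=\Psi_R(\xi).
\end{equation}
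Then $g_R=1$ for $X\leq-R-1$ and $g_R=0$ for $X\geq R+1$. Hence $Lg_R$ and $|\nabla g_R|^2$ vanish outside the strip $\{|X|\leq R+2\}$.

\begin{lemma}[{\bf Energy and residual}]
\label{lem:test}
\begin{equation}
\lim_{R\to\infty}\lim_{n\to\infty}\frac{\cE(g_R)}{W(x_*)}=\frac\lambda{2\pi\sqrt{s-1}},\qquad
\lim_{R\to\infty}\lim_{n\to\infty}\frac{R\,\mu_n((Lg_R)^2)}{W(x_*)}=0.
\end{equation}
\end{lemma}

\begin{proof}
On the strip, $\ee^{X^2/2}$ is bounded. By \eqref{eq:tilt}, \eqref{eq:gen}, the central limit theorem and the bound on fourth moments, the limits in $n$ equal $\rho(\|\nabla\Psi_R\|^2)$ and $R\,\rho((\cL\Psi_R)^2)$. By \eqref{eq:harm} and Lemma~\ref{lem:gauss}, the contributions of $\{|X|\leq R\}$ converge to the claimed values as $R\to\infty$.

On $\{|X|>R\}$, the function $\Psi_R$ has the same derivatives as $\chi(X)[\Phi(-Y)-\one_{\{X<0\}}]$, and $|\Phi(-Y)-\one_{\{X<0\}}|\leq\ee^{-Y^2/2}+\one_{\{XY<0\}}$. Since also $R\leq C|\xi|$ on this set, we have there
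\[
R\,\big[\|\nabla\Psi_R\|^2+(\cL\Psi_R)^2\big]\leq C(1+|\xi|)^5\big(\ee^{-Y^2}+\one_{\{XY<0\}}\big).
\]
The right-hand side is $\rho$-integrable by Lemma~\ref{lem:gauss}, so the contributions of $\{|X|>R\}$ tend to $0$.
\end{proof}


\section{Capacity and valley estimates}
\label{sec:capval}

Section~\ref{sec:cap} computes the denominator in \eqref{eq:T}, and Section~\ref{sec:valley} the numerator.

\subsection{Capacity}
\label{sec:cap}

\begin{proposition}[{\bf Asymptotics of the capacity}]
\label{prop:cap}
\begin{equation}
\cE(u)=[1+o_n(1)]\,\frac\lambda{2\pi}\,\frac{W(x_*)}{\sqrt{-G_n''(x_*)}}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $R\in\N$ and let $n$ be large depending on $R$. The constants $c,C$ do not depend on $R$. By \eqref{eq:key},
\begin{equation}
\label{eq:window}
\mu_n\leq2W(x)\,\nu_x\quad\text{on the window }\{|K_n-x|\leq(\beta n)^{-1/2}\}.
\end{equation}
Put $g_-=\one_{\{K_n\leq x_-\}}$. Then $|\nabla g_-|^2$ is at most $n$ and vanishes outside the window around $x_-$. By Lemma~\ref{lem:shape}(2), $\cE(g_-)\leq2nW(x_-)=o_n(1)W(x_*)$, and
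\[
f=g_R-g_--u
\]
vanishes on $\cA\cup\cB$. We show that $f$ has small energy.

Let $|x-x_*|\leq(R+2)(\beta n)^{-1/2}$. Apply Lemma~\ref{lem:poincare} with $D=\cS_n[\theta(y)]$, where $y=x_0$ if $x\leq x_*$ and $y=y_*$ otherwise. Let $z$ lie between $x$ and $y$. If $z\in V$, then $W(x)/W(z)\leq\ee^{-cn(z-x)^2}$ by \eqref{eq:UV}. If $z\notin V$, in particular if $z=y$, then $W(x)/W(z)\leq\ee^{-cn^{1/3}}$ by Lemma~\ref{lem:shape}(1), because $G_n(x)=G_n(x_*)+O(R^2/n)$. In view of \eqref{eq:cell}, the bracket in \eqref{eq:poincare} is bounded, i.e., $W(x)\nu_x(f^2)\leq C\cE(f)$. Covering the strip by $R+2$ windows and using \eqref{eq:window}, we obtain
\begin{equation}
\label{eq:strip}
\mu_n\big(f^2\,\one_{\{|X|\leq R+2\}}\big)\leq CR\,\cE(f).
\end{equation}

By \eqref{eq:flux}, $\cE(u,f)=0$, and so $\cE(f)=-\mu_n(fLg_R)-\cE(g_-,f)$. Since $Lg_R$ vanishes outside the strip, Cauchy-Schwarz and \eqref{eq:strip} give
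\[
\cE(f)^{1/2}\leq\big[CR\,\mu_n((Lg_R)^2)\big]^{1/2}+\cE(g_-)^{1/2}.
\]
The triangle inequality for $\cE^{1/2}$ now yields
\[
\big|\cE(u)^{1/2}-\cE(g_R)^{1/2}\big|\leq\big[CR\,\mu_n((Lg_R)^2)\big]^{1/2}+2\,\cE(g_-)^{1/2}.
\]
Divide by $W(x_*)^{1/2}$, let $n\to\infty$ and then $R\to\infty$, and use Lemma~\ref{lem:test}.
\end{proof}

\subsection{Mass of the valley}
\label{sec:valley}

For Theorem~\ref{thm:mean} only the case $f=u$ of the following lemma is needed.

\begin{lemma}[{\bf Localisation of the mass}]
\label{lem:mass}
Let $0\leq f\leq u$ be constant on $\cA$, with $\cE(f)=O(\cE(u))$. Then
\begin{equation}
\mu_n(f)=[f(\cA)+o_n(1)]\,\frac{W(x_0)}{\sqrt{G_n''(x_0)}}.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:poincare} and \eqref{eq:cell} in the following form. If $y$ is a critical point, $|x|\leq C$, and $G_n\leq G_n(x)$ between $x$ and $y$, then
\begin{equation}
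\label{eq:downhill}
W(x)\,\nu_x(g^2)\leq Cn^k\,\cE(g)\quad\text{for all $g$ that vanish on }\cS_n[\theta(y)].
\end{equation}
By Proposition~\ref{prop:cap} and \eqref{eq:UV}, $\cE(u)\leq\ee^{-cn}W(x)$ for all $x\in U$. Split the integral $\mu_n(f)=\int\nu_x(f)\,\cQ(\dd x)$ into three parts.

On $U$, \eqref{eq:downhill} with $y=x_0$ and $g=f-f(\cA)$ shows that $\nu_x(f)=f(\cA)+o_n(1)$ uniformly. Laplace's method gives $\cQ(U)=[1+o_n(1)]\,W(x_0)/\sqrt{G_n''(x_0)}$. This is the main term.

The set $\{G_n\geq G_n(x_0)+n^{-2/3}\}$ has $\cQ$-measure $o_n(1)W(x_0)$, because $G_n(x)\geq x^2/4-C$.

The remaining $x$ form a bounded set. By Lemma~\ref{lem:shape}(3), \eqref{eq:downhill} applies to each of them, with $y$ a target. Take $g=\sqrt{u+\eta}-\sqrt\eta$ with $\eta=\ee^{-n^2}$, which vanishes on $\cB$. The inequality $(\sqrt a-\sqrt b)^2\leq\frac14(a-b)(\log a-\log b)$ and \eqref{eq:flux} give
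\[
\cE(g)\leq\tfrac14\,\cE(u,\log(u+\eta))=\tfrac14\log(1+\eta^{-1})\,\cE(u)\leq n^2\,\cE(u).
\]
Since $f\leq u\leq2g^2+\eta$, we get $W(x)\nu_x(f)\leq Cn^{k+2}\cE(u)+\eta W(x)\leq\ee^{-cn}W(x_0)$. So this part is negligible as well.
\end{proof}


\section{Proof of the theorems}
\label{sec:proofs}

Section~\ref{sec:mean} proves Theorem~\ref{thm:mean}, and Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}.

\subsection{Average crossover time}
\label{sec:mean}

Inserting Proposition~\ref{prop:cap} and Lemma~\ref{lem:mass} into \eqref{eq:T}, we find
\begin{equation}
\label{eq:EK}
T=[1+o_n(1)]\,\frac{2\pi}\lambda\,\sqrt{\frac{-G_n''(x_*)}{G_n''(x_0)}}\;\frac{W(x_0)}{W(x_*)}.
\end{equation}
It remains to change the notation. By \eqref{eq:det}--\eqref{eq:FW}, for $y\in\{x_0,x_*\}$,
\[
\frac{\ee^{-\beta nF_n(\theta(y))}}{\sqrt{|\det\mathbb A_n(\theta(y))|}}
=[1+o_n(1)]\,\frac{W(y)}{\sqrt{|G_n''(y)|}}\prod_{\ell\in[k]}\sqrt{\frac{2\beta}{\pi n\,\oln^2}},
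\]
and the product does not depend on $y$. Next, the identity used for \eqref{eq:rates} gives $r_\ell=\frac12\cAl(1-\mathbf t_{\ell,n}^2)/(1+|\mathbf t_{\ell,n}|)$. With $s_{\ell,n}$ and $\kappa_{\ell,n}$ the quantities under the limits in \eqref{eq:skappa}, equation \eqref{eq:gamma} therefore reads
\[
\sum_{\ell\in[k]}\frac{\kappa_{\ell,n}\,s_{\ell,n}}{\kappa_{\ell,n}-4\beta\gamma_n}=1.
\]
Comparing with \eqref{eq:lambda}, we see that $-4\beta\gamma_n\to\lambda$. Hence \eqref{eq:EK} is \eqref{eq:main}.\qed

\begin{remark}
{\rm The Gaussian fluctuations of the exponent found in \cite[Theorem 1.3]{BdHM22} can also be read off. Suppose that $x_0$ and $x_*$ converge in probability to deterministic points $\bar x_0$ and $\bar x_*$. By \eqref{eq:UV}, they do so at rate $n^{-1/2}$. With $\phi$ as in the proof of Lemma~\ref{lem:ties}, \eqref{eq:cell}--\eqref{eq:FW} then give
\[
n[F_n(\tn)-F_n(\mn)]=\sum_{i\in[n]}\big[\phi(J(i),\bar x_*)-\phi(J(i),\bar x_0)\big]+O(1)
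\]
in probability, and the summands are i.i.d.\ and bounded.}
\end{remark}

\subsection{Exponential law}
\label{sec:exp}

Fix $\zeta>0$ and put $w(\si)=1-\mathbb E_\si[\ee^{-\zeta\tau_\cB/T}]\in[0,1]$. This function is constant on $\cA$, vanishes on $\cB$, and satisfies $-Lw=(\zeta/T)(1-w)$ off $\cB$. By \eqref{eq:flux} and \eqref{eq:T},
\begin{equation}
\label{eq:w}
w(\cA)=\frac{\cE(u,w)}{\cE(u)}=\zeta\Big[1-\frac{\mu_n(uw)}{\mu_n(u)}\Big].
\end{equation}
Let primes denote values at $\si^i$. The identity
\[
(u'w'-uw)^2=(w'-w)(u'^2w'-u^2w)+ww'(u'-u)^2
\]
gives
\[
\cE(uw)\leq\cE(u^2w,w)+\cE(u)\leq\frac\zeta T\,\mu_n(u)+\cE(u)=(1+\zeta)\,\cE(u).
\]
So Lemma~\ref{lem:mass} applies to $uw$ as well as to $u$, and \eqref{eq:w} becomes $w(\cA)=\zeta[1-w(\cA)]+o_n(1)$. Thus $\mathbb E_\si[\ee^{-\zeta\tau_\cB/T}]\to1/(1+\zeta)$ for $\si\in\cA$. By the continuity theorem for Laplace transforms, $\tau_\cB/T$ converges in law to a standard exponential random variable.\qed


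\begin{thebibliography}{99}

\bibitem{BB19}
R.~Bauerschmidt and T.~Bodineau.
\newblock A very simple proof of the LSI for high temperature spin systems.
\newblock {\em Journal of Functional Analysis}, 276:2582--2588, 2019. arXiv:1712.03676.

\bibitem{BM20}
S.~Becker and A.~Menegaki.
\newblock Spectral gap in mean-field $\mathcal O(n)$-model.
\newblock arXiv:1909.12241.

\bibitem{BBI09}
A.~Bianchi, A.~Bovier, and D.~Ioffe.
\newblock Sharp asymptotics for metastability in the random field Curie-Weiss model.
\newblock {\em Electronic Journal of Probability}, 14:1541--1603, 2009.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
\newblock Oxford University Press, Oxford, 2013.

\bibitem{BEGK1}
A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein.
\newblock Metastability in stochastic dynamics of disordered mean-field models.
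\newblock {\em Probability Theory and Related Fields}, 119:99--161, 2001.

\bibitem{BEGK3}
A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein.
\newblock Metastability in reversible diffusion processes. I. Sharp asymptotics for capacities and exit times.
\newblock {\em Journal of the European Mathematical Society}, 6:399--424, 2004.

\bibitem{BdH15}
A.~Bovier and F.~den Hollander.
\newblock {\em Metastability -- A Potential-Theoretic Approach}.
\newblock Grundlehren der mathematischen Wissenschaften 351, Springer, Cham, 2015.

\bibitem{BdHM22}
A.~Bovier, F.~den Hollander, and S.~Marello.
\newblock Metastability for Glauber dynamics on the complete graph with coupling disorder.
\newblock {\em Communications in Mathematical Physics}, 392:307--345, 2022. arXiv:2107.04543.

\bibitem{BdHMPS}
A.~Bovier, F.~den Hollander, S.~Marello, E.~Pulvirenti, and M.~Slowik.
\newblock Metastability of Glauber dynamics with inhomogeneous coupling disorder.
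\newblock arXiv:2209.09827.

\bibitem{DG21}
G.~Di Ges\`u.
\newblock Spectral analysis of discrete metastable diffusions.
\newblock arXiv:2102.10053.

\bibitem{H59}
J.~Hubbard.
\newblock Calculation of partition functions.
\newblock {\em Physical Review Letters}, 3:77--78, 1959.

\bibitem{KLV24}
F.~Koehler, H.~Lee, and T.-D.~Vuong.
\newblock Efficiently learning and sampling multimodal distributions with data-based initialization.
\newblock arXiv:2411.09117.

\bibitem{K40}
H.A.~Kramers.
\newblock Brownian motion in a field of force and the diffusion model of chemical reactions.
\newblock {\em Physica}, 7:284--304, 1940.

\bibitem{LMS21}
C.~Landim, D.~Marcondes, and I.~Seo.
\newblock A resolvent approach to metastability.
\newblock arXiv:2102.00998.

\bibitem{LMT15}
C.~Landim, R.~Misturini, and K.~Tsunoda.
\newblock Metastability of reversible random walks in potential fields.
\newblock arXiv:1408.6704.

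\bibitem{LPM20}
D.~Le Peutrec and L.~Michel.
\newblock Sharp spectral asymptotics for non-reversible metastable diffusion processes.
\newblock arXiv:1907.09166.

\bibitem{LS22}
J.~Lee and I.~Seo.
\newblock Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring-Kramers formula.
\newblock arXiv:2008.08291.

\bibitem{SS19}
A.~Schlichting and M.~Slowik.
\newblock Poincar\'e and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities.
\newblock {\em Annals of Applied Probability}, 29:3438--3488, 2019.

\end{thebibliography}

\end{document}
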